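# Counting Electrons in Density Matrix Reconstructions: Coupling Thresholds, Positivity, and Sample Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The density matrix of a free electron beam is uniquely determined by its spectrogram, but the inverse problem is ill-posed [16]. We determine how the number of electrons needed for a reconstruction depends on the number $d$ of occupied sidebands and on the laser coupling $g$. For arbitrary states it is polynomial in $d$ only if $g\gtrsim d^2/\log d$. For a typical state of fixed rank, positivity alone removes this instability at every coupling $1\le g\le d$. The best Lipschitz constant is then $\sqrt d\,(d/g)^2$, and a sufficiently small error $\varepsilon$ costs $(d+d^2/g^2)/\varepsilon^2$ electrons, both up to logarithms. We also show that a variable drift makes the method nearly optimal for all states, with a sharp threshold at $g=d/4$.

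*Keywords:* quantum state tomography, sample complexity, positivity, stability, electron microscopy, SQUIRRELS

## 1 Introduction

An electron that crosses an optical near field gains or loses whole numbers of photon energies. Its state is therefore a density matrix indexed by energy sidebands. In the SQUIRRELS method of Priebe et al. [15], a probe field with coupling $g=|g_\omega|$ and phase $\theta$ mixes the sidebands, and the energy is then measured. The state is fitted to the resulting spectrogram under positivity and trace constraints.

Shi, Ropers and Hohage [16] proved that the forward operator is injective, and derived convergence rates under band limitation or decay conditions. They left open whether positivity, which strongly stabilizes numerical reconstructions, leads to better rates. Later work introduced likelihood and Bayesian methods [10] and proved convergence of entropy regularization [14]. The choice of $g$ was studied numerically in [15]. To our knowledge, there is no theory of how strong the probe must be or of how many electrons must be counted.

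We consider states on the sidebands $1,\dots,d$, that is, positive semidefinite $d\times d$ matrices of trace one. The forward operator of [16] is then

$$(TX)(l,\theta)=a^*Xa,\qquad a=a(l,\theta)=\big(e^{in\theta}J_{l-n}(2g)\big)_{n=1}^d,\qquad l\in\mathbb Z,\ \theta\in[-\pi,\pi]. \tag{1}$$

Angles always carry the normalized Lebesgue measure. If $\theta$ is chosen uniformly, $N$ electrons in the state $\rho^\dagger$ give independent samples $(l_i,\theta_i)$ with density $T\rho^\dagger$. For such data, the SQUIRRELS estimator without its penalty term is

$$\widehat\rho=\operatorname*{argmin}_{\rho\ge0,\ \operatorname{tr}\rho=1}\Big[\|T\rho\|^2-\frac2N\sum_{i=1}^N(T\rho)(l_i,\theta_i)\Big]. \tag{2}$$

Here $\|\cdot\|$ is the $L^2$ or Hilbert–Schmidt norm. The trace and operator norms are $\|\cdot\|_1$ and $\|\cdot\|_{\rm op}$.

Positivity is known to give stable low-rank recovery from random measurements [3, 4, 11], and from certain designed measurements with unquantified constants [12]. It is also known that generic low-rank positive matrices can be completed from entries near the diagonal [1, 2], and [9] treats phase retrieval from local measurements. We borrow the splitting into a tangent and a positive part from [3, 4], and the use of overlapping blocks from [1, 2]. The new difficulty is that $T$ is fixed by the experiment and does not determine even the entries near the diagonal in a well-conditioned way.

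Section 2 states the results. Section 3 treats arbitrary states, starting from the factorization of $T$ found in [16]. Section 4, the main part of the paper, treats states of low rank.

## 2 Main results

Throughout, $d\ge2$, $g\ge1$ and $0<\varepsilon\le1/4$. Let $N_r$ be the least $N$ for which some estimator has trace norm error at most $\varepsilon$, with probability at least $2/3$, for every state of rank at most $r$.

**Theorem 1** (arbitrary states). *Let $g\le d^2$ and $\mathcal E=d\log(1+d/g)$. There are absolute constants $c,C>0$ such that*

$$d^{-C}e^{c\mathcal E}\le N_1\le N_d\le d^C\varepsilon^{-2}e^{C\mathcal E}.$$

*If $\varepsilon$ is fixed, $g/d\to\infty$ and $g=o(d^2/\log d)$, then*

$$\log N_d=(1+o(1))\,\frac{d^2}{8g}.$$

Thus a probe with $g$ of order $d$, which connects all occupied sidebands, still needs exponentially many electrons for some pure states.

A change of the experiment removes this obstruction. Free propagation in front of the probe multiplies $a_n$ by $e^{i\beta n^2}$, where $\beta$ is proportional to the drift length. Define $N_r^{\rm dr}$ like $N_r$, but for the following protocol. Half of the electrons are measured with the probe switched off. For the others, $\theta$ and $\beta$ are independent, uniform on $[-\pi,\pi]$, and recorded.

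**Theorem 2** (variable drift). *Let $0<\gamma<1$. If $(1+\gamma)d/4\le g\le d$, then*

$$N_r^{\rm dr}\le C_\gamma\, d r^2\varepsilon^{-2}\log^2d,\qquad N_d^{\rm dr}\le C_\gamma\, d^3\varepsilon^{-2}.$$

*If $g\le(1-\gamma)(d-1)/4$, then $N_1^{\rm dr}\ge d^{-C}e^{c_\gamma d}$.*

Up to logarithms, no nonadaptive measurement of single copies can improve on $dr^2/\varepsilon^2$ [7].

Our two principal results concern the unmodified experiment. Fix $r$ and let

$$\rho^\dagger=VV^*/\|V\|^2,\qquad V\in\mathbb C^{d\times r}. \tag{3}$$

We call $\rho^\dagger$ a *random state of rank $r$* if $V$ has independent standard complex Gaussian entries. For $r=1$ this is a uniformly distributed pure state.

We write $A\lesssim B$ for $A\le CB$, and $A\lessapprox B$ if $A\le(\log d)^CB$ for all large $d$. The notation $A\approx B$ means $A\lessapprox B\lessapprox A$. In the next two theorems and in Section 4, constants depend only on $r$. *With high probability* means with probability tending to one as $d\to\infty$, uniformly in the other parameters. Define

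$$L(\rho^\dagger)=\sup_{\rho\ne\rho^\dagger}\frac{\|\rho-\rho^\dagger\|_1}{\|T\rho-T\rho^\dagger\|},$$

where $\rho$ runs through all states, of any rank.

**Theorem 3** (stability from positivity). *Let $1\le g\le d$.*

1. *For a random state of rank $r$, with high probability*
$$L(\rho^\dagger)\approx\sqrt d\,(d/g)^2.$$
2. *Let $V=V_0+\sigma(dr)^{-1/2}V'$ in (3), where $V_0$ is arbitrary with $\|V_0\|=1$, $V'$ is standard Gaussian, and $0<\sigma\le1$. Then $L(\rho^\dagger)\le d^C\sigma^{-2}$ with high probability.*

By Theorem 1, the supremum of $L$ over pure states is at least exponential in $d$ in this range of $g$. Part 2 shows that a polynomially small perturbation destroys this instability.

Neither the rank nor any decay condition has to be known. Indeed, by Lemma 3.3 below, the convex estimator (2) reaches accuracy $\varepsilon$ with $N\lessapprox d^2(d/g)^4\varepsilon^{-2}$ in case 1, and with $N\le d^C\sigma^{-4}\varepsilon^{-2}$ in case 2.

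If the rank is known, one linear correction of (2) gives the optimal order. Let $N_r^{\rm typ}$ be the least $N$ for which some estimator has error at most $\varepsilon$ with probability at least $2/3$, the probability being over the data and a random state of rank $r$.

**Theorem 4** (typical states). *Let $1\le g\le d$ and $\varepsilon\le d^{-8}$. Then*

$$N_r^{\rm typ}\approx\frac1{\varepsilon^2}\Big(d+\frac{d^2}{g^2}\Big).$$

*The lower bound holds without logarithmic loss and for all $\varepsilon\le c$.*

The proof shows that the term $d/\varepsilon^2$ is necessary for every quantum measurement, even a joint measurement of all electrons. So for typical states SQUIRRELS reaches the quantum limit, up to logarithms, already at $g=\sqrt d$.

## 3 Arbitrary states

### 3.1 Tools

Put $\hat x_k(\varphi)=\sum_nX_{n+k,n}e^{in\varphi}$ and $z(\varphi)=4g|\sin(\varphi/2)|$. The factorization in [16, Proposition 3.1] reads

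$$\sum_le^{il\varphi}(TX)(l,\theta)=\sum_ke^{-ik\theta}m_k(\varphi)\hat x_k(\varphi),$$

where $m_k(\varphi)=\sum_je^{ij\varphi}J_{j-k}(2g)J_j(2g)$ has modulus $|J_{|k|}(z(\varphi))|$. Hence

$$\|TX\|^2=\sum_k\int|m_k\hat x_k|^2\le\|X\|^2,\qquad \|TX\|_\infty\le\sum_k\int|m_k\hat x_k|. \tag{4}$$

We use the following classical facts [13, Ch. 10]. First, $\sum_jJ_j(2g)^2=1$ and $\sum_jj^2J_j(2g)^2=2g^2$. In particular $\|a\|\le1$. Second, for $k\ge1$, $0<s\le1$ and $z\ge0$,

$$ck^{-1/3}s^k\le J_k(ks)\le e^{-k(1-s^2)^{3/2}/3},\qquad |J_k(z)|\le\Big(\frac{ez}{2k}\Big)^k. \tag{5}$$

Third, $J_0\ge3/4$ on $[0,1]$, and the positive zeros of $J_k$ exceed $\max(k,2)$.

For $k\ge0$, let $\delta_k(z)$ be the minimum of $1$ and the distance from $z$ to these zeros. Put $q_k(z)=1-(k^2-\frac14)/z^2$.

**Lemma 3.1.**

1. *For $z\ge\max(k,1)$ we have $q_k(z)\ge1/(4z^2)$ and*
$$J_k(z)^2\gtrsim\delta_k(z)^2q_k(z)/z,\qquad J_k(z)^2+J_{k+1}(z)^2\gtrsim q_k(z)/z.$$
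2. *For $y\le4g$ and $s\le1/2$,*
$$|\{z(\varphi)\le y\}|=\tfrac2\pi\arcsin\tfrac y{4g}\le\tfrac y{4g},\qquad |\{\delta_k(z(\varphi))\le s\}|\le2s+C\sqrt{s/g}.$$
3. *For $0<s\le1$ we have $|m_k|\ge g^{-3/2}(cs/(k+1))^{k+2}$ outside at most $Cg$ arcs of length at most $s$.*

*Proof.* 1) The function $u=\sqrt zJ_k$ solves $u''+q_ku=0$. On the given range, $q_k$ is monotone, lies in $[1/(4z^2),5/4]$, and tends to $1$. The energy $E=u'^2+q_ku^2$ tends to $2/\pi$ and satisfies $|E'|\le E|q_k'|/q_k$. Integrating from infinity gives $A^2:=u^2+u'^2\gtrsim q_k$. The second inequality now follows from $J_k'=(k/z)J_k-J_{k+1}$.

On $[z-\frac12,z+\frac12]$ we have $|q_k|\le2$. If $|u(z)|/A(z)$ is below a small constant, then $|u'|\ge A(z)/2$ on a fixed neighbourhood of $z$. So $u$ has a zero within distance $2|u(z)|/A(z)$. In all cases, therefore, $|u|\gtrsim\delta_kA$.

2) The variable $z(\varphi)$ has the increasing density $\frac2\pi(16g^2-z^2)^{-1/2}$. This gives the first formula, and shows that an interval of length $h$ has probability at most $C\sqrt{h/g}$.

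By Sturm's theorem the zeros are more than $2$ apart. For a zero $z_0\le4g-\frac32$, the probability of $[z_0-s,z_0+s]$ is at most $2s$ times that of $[z_0+\frac12,z_0+\frac32]$. The latter intervals are disjoint, and at most two other zeros contribute.

3) Remove $\{z\le cs\}$ and $\{\delta_k\le cs^2\}$. On the rest, use part 1 for $z\ge\max(k,1)$, and (5) or $J_0\ge3/4$ otherwise. ∎

**Lemma 3.2.** *For $g\le d^2$ and all $X$ we have $\|X\|\le d^Ce^{C\mathcal E}\|TX\|$. If $g/d\to\infty$, then $C\mathcal E$ may be replaced by $(1+o(1))d^2/(16g)$.*

*Proof.* Let $\mathfrak T_m$ be the Chebyshev polynomial. Suppose a polynomial of degree $m$ is bounded by $1$ on the unit circle outside a set of normalized measure $\sigma<1$. The sharp Remez inequality [17] bounds it on the whole circle by

$$\mathfrak T_m(\sec\tfrac{\pi\sigma}2)\le\exp(m\tan\tfrac{\pi\sigma}2).$$

Let $0\le k<d$; negative $k$ are treated identically. Let $|S|\le3/4$. By Markov's inequality, $|\hat x_k|^2\le8d\int_{S^c}|\hat x_k|^2$ outside a set of measure $|S|+1/(8d)$. Therefore

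$$\|\hat x_k\|\lesssim\sqrt d\,\exp\big((d-k)\tan\tfrac{\pi|S|}2\big)\,\|\hat x_k\|_{L^2(S^c)}.$$

If $g<d$, take $S=\{z\le2g\}\cup\{\delta_k\le c\}$. Outside $S$ we have $|m_k|\gtrsim d^{-3/2}(g/d)^d$, and (4) gives the claim.

If $g\ge d$, take $S=\{z\le k+1\}\cup\{\delta_k\le c/g\}$. Outside $S$ we have $|m_k|\gtrsim g^{-5/2}$, and

$$|S|\le\tfrac2\pi\arcsin\tfrac{k+1}{4g}+\tfrac1{4g}\le\tfrac d{2g}.$$

The exponent is thus $O(d^2/g)$. If $g/d\to\infty$, it is at most $(1+o(1))k(d-k)/(4g)+O(1)$, and $k(d-k)\le d^2/4$. ∎

The extremal polynomials $e^{imt/2}\mathfrak T_m(\cos\frac t2/\cos\frac\tau2)$ are Dolph's windows [5]. They are bounded by $1$ for $\tau\le|t|\le\pi$, and are at least $\frac12e^{m\tau/2}$ at $t=0$. After normalization we obtain, for $0<\tau\le1$, a unit vector $w\in\mathbb C^{m+1}$ with

$$|\hat w(t)|\le2\sqrt{m+1}\,e^{-m\tau/2}\qquad(\tau\le|t|\le\pi). \tag{6}$$

To describe the noise, put $W=\frac1N\sum_ia(l_i,\theta_i)a(l_i,\theta_i)^*-T^*T\rho^\dagger$. Then $\mathbb EW=0$ and, for Hermitian $X$,

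$$\mathbb E\|W\|^2\le1/N,\qquad \mathbb E(\operatorname{tr}WX)^2\le\|T\rho^\dagger\|_\infty\|TX\|^2/N. \tag{7}$$

**Lemma 3.3.** $\mathbb E\|T(\widehat\rho-\rho^\dagger)\|^2\le4d^2\|T\rho^\dagger\|_\infty/N\le4d^2/N$.

*Proof.* With $X=\rho-\rho^\dagger$, the functional in (2) equals $\|TX\|^2-2\operatorname{tr}WX$ plus a constant. So $\|TX\|^2\le2\operatorname{tr}WX$ at the minimizer. Expand $X$ in a Hermitian basis $X^1,\dots,X^{d^2}$ with orthonormal images under $T$. Cauchy–Schwarz gives $\|TX\|^2\le4\sum_\nu(\operatorname{tr}WX^\nu)^2$, and (7) applies. ∎

Finally we recall [18, Theorems 4.1.1 and 6.1.1]. Let $S$ be a sum of independent centred $D_1\times D_2$ matrices of operator norm at most $B$. Put $v=\max(\|\mathbb ESS^*\|_{\rm op},\|\mathbb ES^*S\|_{\rm op})$. Then

$$\mathbb P(\|S\|_{\rm op}\ge t)\le(D_1+D_2)\exp\Big(-\frac{t^2}{2v+2Bt/3}\Big). \tag{8}$$

If instead the summands are fixed matrices times independent real Gaussians, (8) holds with $B=0$.

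### 3.2 Proofs of Theorems 1 and 2

*Proof of Theorem 1.* Both upper bounds follow from Lemmas 3.2 and 3.3 and Markov's inequality.

For the lower bounds we use Le Cam's two-point inequality: if $\|\rho_+-\rho_-\|_1>2\varepsilon$, then at least $c/H^2$ electrons are needed, where $H=\|\sqrt{T\rho_+}-\sqrt{T\rho_-}\|$. We may assume $d\ge17$.

*Pure states.* For orthonormal $u,v$, let $\rho_\pm$ project onto $(u\pm v)/\sqrt2$, and put $X=uv^*$. Since $|TX|\le\|a\|^2$,

$$H^2\le2\int\sum_l|TX|\le2\|TX\|_\infty^{1/2}\sum_l\|a\|\lesssim dg\,\|TX\|_\infty^{1/2}. \tag{9}$$

If $g<d/16$, take $u=e_d$ and $v=e_1$. By (4) and (5), $\|TX\|_\infty\le(6g/d)^{d-1}\le e^{-c\mathcal E}$.

Otherwise take $w$ from (6) with $m=\lfloor d/4\rfloor-1$ and $\tau=d/(16g)$. Let $u$ and $v$ be copies of $w$ on the highest and the lowest $m+1$ sidebands. Only diagonals $k\ge d/2$ occur in $X$.

For $|\varphi|\le2\tau$ we have $z(\varphi)\le k/2$, so $|m_k|\le e^{-cd}$. For $|\varphi|>2\tau$,

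$$|\hat x_k(\varphi)|\le\int|\hat w(t+\varphi)\hat w(t)|\,dt\le4\sqrt d\,e^{-m\tau/2},$$

because (6) applies to one of the two factors. Thus $\|TX\|_\infty\le d^Ce^{-cd^2/g}\le d^Ce^{-c\mathcal E}$. In both cases (9) gives the claim.

*The exact exponent.* Fix a small $\gamma>0$, and put

$$k=\lfloor d/2\rfloor,\qquad m=\lfloor(\tfrac12-2\gamma)d\rfloor,\qquad \tau=(1-\gamma)k/(2g).$$

Let $X$ be Hermitian and supported on the diagonals $\pm k$. On the $k$-th diagonal it carries $w/(2\sum_n|w_n|)$, starting in column $\lceil\gamma d\rceil$. As $m<k$, the matrix $X$ is a direct sum of $2\times2$ blocks. So $|X|$ is diagonal with trace one, and

$$\rho_\pm=\frac I{2d}+\frac{|X|\pm X}2$$

are states at trace distance $1$. They satisfy $H^2\le d\int\sum_l|TX|^2/\|a\|^2$. Splitting at $|\varphi|=\tau$ in (4) gives

$$\|TX\|_\infty^2\le d^C(e^{-c_\gamma d}+e^{-m\tau})\le d^{C'}e^{-(1-O(\gamma))d^2/(8g)}.$$

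Suppose $\{l-d,\dots,l-1\}$ contains two consecutive integers of $[-2g,2g]$. Then $\|a\|^2\gtrsim g^{-3}$ by Lemma 3.1(1), and there are $O(g)$ such $l$.

For every other $l$, all indices $n$ in the support of $X$ satisfy $|l-n|\ge2g+\gamma d/2$. Since $|TX|\le\|a\|\|Xa\|$, these $l$ contribute to $H^2$ at most

$$d^2\sum_{|j|\ge2g+\gamma d/2}J_j(2g)^2\le d^Ce^{-c_\gamma d^{3/2}g^{-1/2}},$$

by (5). This is negligible, because $d^2/g=o(d^{3/2}g^{-1/2})$. As $\log d=o(d^2/g)$, letting $\gamma\to0$ completes the proof. ∎

The next proof uses the fact that quadratic phases form a torus 2-design, as in [8]. The passage from the operator norm to the trace norm follows [6].

*Proof of Theorem 2.* For the lower bound take $u=e_d$ and $v=e_1$ in (9). The drift changes only the phase of $TX$, and the unprobed spectra of $\rho_\pm$ agree. By (5), $|m_{d-1}|\le e^{-c_\gamma d}$.

For the upper bounds, let constants depend on $\gamma$, and put

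$$\mu_k=\int|m_k|^2=\sum_jJ_j(2g)^2J_{j-k}(2g)^2.$$

The set $\{z\ge(1+\gamma/2)d,\ \delta_k\ge c\gamma^2\}$ has measure at least $\gamma/8$. Lemma 3.1 and $J_0(z)^2\lesssim(1+z)^{-1}$ therefore give

$$1/d\lesssim\mu_k\le\mu_0\lesssim(\log d)/d\qquad(|k|<d).$$

Write $\alpha_n=J_{l-n}(2g)^2$. An unordered pair of integers is determined by its sum and its sum of squares. Hence

$$\iint(a^*\rho^\dagger a)\,a_m\bar a_n\,d\theta\,d\beta=\begin{cases}\alpha_m\alpha_n\rho^\dagger_{mn},&m\ne n,\\ \alpha_n\sum_j\alpha_j\rho^\dagger_{jj},&m=n.\end{cases} \tag{10}$$

For one probed electron define $Y_{mn}=a_m\bar a_n/\mu_{m-n}$ for $m\ne n$, and $Y_{nn}=0$. By (10), $\mathbb EY$ is the off-diagonal part of $\rho^\dagger$. Also $\|Y\|\lesssim d$.

Moreover $(Y^2)_{mn}=a_m\bar a_nh_{mn}(l)$, where $0\le h_{mn}(l)\lesssim d^2$ does not depend on $\theta,\beta$. Using (10) again,

$$|\mathbb E(Y^2)_{mn}|\lesssim d^2\mu_0\big(|\rho^\dagger_{mn}|+\mathbf 1_{m=n}\big),\qquad\text{so}\qquad\|\mathbb EY^2\|_{\rm op}\lesssim d\log d.$$

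Take the sample mean of $Y$, and put the empirical spectrum of the unprobed electrons on its diagonal. This unbiased estimator has mean squared Hilbert–Schmidt error $O(d^2/N)$, which proves the bound for $N_d^{\rm dr}$.

By (8), for $N\ge d$ its operator norm error is $O(\sqrt{d/N}\log d)$ with probability at least $2/3$. Replacing it by a nearest state in operator norm at most doubles this error. The resulting error matrix has trace zero and at most $r$ negative eigenvalues. Its trace norm is therefore at most $2r$ times its operator norm. ∎

## 4 States of low rank

We first show how blocks along the diagonal control the whole matrix. We then show that the data control these blocks. Put $\Lambda=\log d$.

### 4.1 Basic theory

For $r\le K\le d$, split $\{1,\dots,d\}$ into $M=\lfloor d/K\rfloor$ consecutive intervals $I_i$ with $K\le|I_i|<2K$. Put $B_b=I_b\cup I_{b+1}$ for $0\le b\le M$, where $I_0=I_{M+1}=\emptyset$. Each sideband lies in exactly two blocks $B_b$.

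Let $X_b$ be the part of $X$ in $B_b\times B_b$, and let $X_{[i,j]}$ be the part in $I_i\times I_j$. Let $V_i$ consist of the rows of $V$ in $I_i$. We assume that $V_i$ has rank $r$, and write $V_i^+$ for its pseudoinverse. Define

$$\kappa_b=\max_i\|V_i\|_{\rm op}\cdot\max_{i\in\{b,b+1\}\cap[1,M]}\|V_i^+\|_{\rm op}\ \ge1.$$

Let $Q$ be the orthogonal projection onto $\ker V^*$. Let $Q_b\le Q$ project onto the vectors of $\ker V^*$ supported in $B_b$, and put $P_b=\mathbf 1_{B_b}-Q_b$. The tangent space at $\rho^\dagger$ and the local quantities we need are

$$\mathcal T=\{X=X^*:QXQ=0\},\qquad \Pi_bX=X_b-Q_bXQ_b,\qquad t_b=\operatorname{tr}Q_bX.$$

Positivity enters through the inequality $QXQ\ge0$. It holds for $X=\rho-\rho^\dagger$ whenever $\rho$ is a state.

**Lemma 4.1.** *If $X$ is Hermitian and $QXQ\ge0$, then for $i\le j$*

$$\|X_{[i,j]}\|\lesssim\sum_{b=i}^j\kappa_b^2\|X_b\|+\Big(\sum_{b=i}^j\kappa_b\sqrt{t_b}\Big)^2. \tag{11}$$

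*In particular, for $X=\rho-\rho^\dagger$,*

$$\|X\|_1\lesssim M\Big(\sum_b\kappa_b^2\Big)\sum_b\|X_b\|_1. \tag{12}$$

*Proof.* Scale $V$ so that $\max_i\|V_i\|_{\rm op}=1$. Let $E_i$ be the restriction to $I_i$, and put

$$L_i=V_i^+E_i,\qquad R_i=E_i-V_iL_i,\qquad \Delta_i=L_{i+1}-L_i.$$

Their operator norms are at most $\kappa_i$, $1$ and $2\kappa_i$. Both $R_i$ and $\Delta_i$ annihilate $V$ and involve only coordinates in $B_i$. So $R_i=R_iQ_i$ and $\Delta_i=\Delta_iQ_i$. Factoring the positive matrix $QXQ$ gives

$$\|Q_bXQ_{b'}\|\le\sqrt{t_bt_{b'}}. \tag{13}$$

Insert $E_i=V_iL_i+R_i$ into $X_{[i,j]}=E_iXE_j^*$. We have to bound $R_iXR_j^*$ and the three telescoping sums

$$\begin{aligned}
L_iXL_j^*&=L_iXL_i^*+\sum_{i\le b<j}L_bX\Delta_b^*-\sum_{i\le b'<b<j}\Delta_{b'}X\Delta_b^*,\\
L_iXR_j^*&=L_jXR_j^*-\sum_{i\le b<j}\Delta_bXR_j^*,\\
R_iXL_j^*&=R_iXL_i^*+\sum_{i\le b<j}R_iX\Delta_b^*.
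\end{aligned} \tag{14}$$

On the right, a term containing $L_b$ involves only $X_b$ and has norm at most $2\kappa_b^2\|X_b\|$. All other terms are bounded by (13). This proves (11).

For (12), use Cauchy–Schwarz, $t_b\le\|X_b\|_1$ and $\|X\|\le M\max_{i,j}\|X_{[i,j]}\|$. Finally $\|X\|_1\le2\sqrt r\|X\|$, since $X$ has trace zero and at most $r$ negative eigenvalues. ∎

**Lemma 4.2.** *Suppose that $\sum_b\|X_b\|^2\le\Gamma\|TX\|^2$ for all $X\in\mathcal T$. Let $(X^\nu)$ be a basis of $\mathcal T$ with orthonormal images under $T$. Then*

$$\sum_\nu\|X^\nu\|^2\lesssim\Gamma\,(M^2+d)\sum_b\kappa_b^4.$$

*Proof.* On $\mathcal T$ all $t_b$ vanish. By (14),

$$\|X_{[i,j]}\|\le\|L_iXL_j^*\|+\|L_jXR_j^*\|+\|R_iXL_i^*\|.$$

Equip $\mathcal T$ with the norm $\|TX\|$. By (14) and Cauchy–Schwarz, the three linear maps on the right have squared operator norms at most $C\Gamma\sum_b\kappa_b^4$, $\Gamma\kappa_j^2$ and $\Gamma\kappa_i^2$. Their real ranks are at most $2r^2$, $4Kr$ and $4Kr$.

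A squared Hilbert–Schmidt norm is at most the rank times the squared operator norm. Now sum over $i,j$ and use $KM\le d$. ∎

### 4.2 Local stability for $T$

Put $\eta=c_0/\Lambda$, where the small constant $c_0$ is fixed below. We call the coupling *strong* if $g\ge\eta^{-4}$, and then take $K=\lfloor\eta g\rfloor$. Otherwise it is *weak*, and we take $K=r+2$. In both cases $M\approx d/g$.

**Proposition 4.3.** *For $1\le g\le d$ and a random state of rank $r$, the following hold with high probability.*

1. $\sum_b\kappa_b^4\lessapprox M$ *and* $\|T\rho^\dagger\|_\infty\lesssim\Lambda/d$.
2. $\sum_b\|X_b\|_1\lessapprox\sqrt d\,\|TX\|$ *for $X=\rho-\rho^\dagger$ and all states $\rho$.*
3. $\sum_b\|X_b\|^2\lessapprox g\,\|TX\|^2$ *for all $X\in\mathcal T$.*

*Proof of part 1.* For strong coupling, $K\gtrsim\Lambda^3$. With high probability all singular values of all $V_i$ then lie in $[\sqrt K/2,2\sqrt K]$, so that $\kappa_b\le4$.

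For weak coupling, $\max_i\|V_i\|^2\lesssim\Lambda$ with high probability. Also $\|V_i^+\|^2$ is the sum of the inverse squared distances of the columns of $V_i$ from the span of the other columns. These squared distances are Gamma variables of shape at least $3$. Hence $\mathbb E\|V_i^+\|^4\lesssim1$, and Markov's inequality gives the claim.

With high probability $\|V\|^2\ge dr/2$. By a union bound, $\|a^*V\|^2\lesssim\Lambda$ for all $|l|\le20d$ and all $\theta$ in a grid of spacing $d^{-2}$. The function $T\rho^\dagger(l,\cdot)$ is a trigonometric polynomial of degree less than $d$, bounded by $1$. It is therefore $d$-Lipschitz, which covers all $\theta$. For $|l|>20d$ use $T\rho^\dagger\le\|a\|^2$ and (5). ∎

The multipliers $m_k$ are small near their zeros and in the wedge $z(\varphi)<|k|$. The idea behind parts 2 and 3 is that random tangent spaces are nearly orthogonal to these frequencies, while positivity controls the remaining directions.

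*Proof of parts 2 and 3 for strong coupling.* The constants in Steps 1–3 do not depend on $c_0$.

*Step 1: the badly observed frequencies.* For $|k|<4K$, let $\Omega_k$ be the union of $[0,8K]$ and the positive zeros of $J_{|k|}$. Put

$$\zeta_k(\varphi)=\min\big\{1,\ \big(2-\operatorname{dist}(z(\varphi),\Omega_k)/\eta\big)_+\big\}.$$

This function is even and $2g/\eta$-Lipschitz. By Lemma 3.1, $\int\zeta_k^2\lesssim\eta$, and $|m_k|^2\gtrsim\eta^2/g$ wherever $\zeta_k<1$.

Extend matrices by zero to $\mathbb Z^2$, and call $\min(m,n)$ the position of the entry $(m,n)$ on its diagonal. Let $Z$ act on the $k$-th diagonal as the Fourier multiplier $\zeta_k$, with convolution kernel $\check\zeta_k$. It is self-adjoint and preserves Hermitian matrices. If $X'$ is the part of $X$ on the diagonals $|k|<4K$, then (4) gives

$$\sum_b\|\Pi_b(I-Z)X'\|^2\lesssim g\eta^{-2}\|TX\|^2. \tag{15}$$

*Step 2: near orthogonality.* Split the band into the tiles

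$$S_i=\{(m,n)\in[1,d]^2:\ |m-n|<4K,\ \min(m,n)\in I_i\}.$$

Define

$$\omega_{ib}=\frac1K\sum_{|k|<4K}\ \sum_{j\in I_i-B_b}|\check\zeta_k(j)|^2,\qquad \lambda_{ib}=\omega_{ib}+\frac{\eta^3}{(1+\eta^2|i-b|)^2}.$$

If one of $i,b$ is fixed, the sets $I_i-B_b$ have bounded overlap. So all row and column sums of $(\lambda_{ib})$ are $O(\eta)$.

We claim that with high probability, for all $i$ and all Hermitian $Y$ supported in $S_i$,

$$\sum_b\lambda_{ib}^{-1}\|\Pi_bZY\|^2\lesssim\Lambda\|Y\|^2. \tag{16}$$

The singular value bounds of part 1 give

$$\|\Pi_bZY\|^2\le2\|(ZY)_bP_b\|^2\le8K^{-1}\|(ZY)_bV\|^2.$$

It therefore suffices to show $\|\mathcal A\|_{\rm op}^2\lesssim\Lambda$ for the map

$$\mathcal AY=\big((K\lambda_{ib})^{-1/2}(ZY)_bV\big)_b,$$

defined on complex matrices supported in $S_i$. This map is linear in the Gaussian matrix $V$, and its dimensions are polynomial in $d$. By (8) and a union bound over $i$, we only need both variances to be $O(1)$.

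For the first variance, fix $j_0\in I_i$. Differentiation on the Fourier side shows that each diagonal $y$ of $Y$ satisfies

$$\big\|(j-j_0)(\check\zeta_k*y)(j)\big\|_{\ell^2}\le(2K+2g/\eta)\|y\|\lesssim K\eta^{-2}\|y\|.$$

For $j\in B_b$ we have $|i-b|\le2+|j-j_0|/K$. Hence

$$\mathbb E\|\mathcal AY\|^2\le\frac r{K\eta^3}\sum_b(1+\eta^2|i-b|)^2\|(ZY)_b\|^2\lesssim\frac{\|Y\|^2}{\eta^4g}\le\|Y\|^2.$$

For the second variance, write

$$\mathcal A^*h=K^{-1/2}\mathbf 1_{S_i}ZH,\qquad H=\sum_b\lambda_{ib}^{-1/2}(h_bV^*)_b.$$

Entries on one diagonal of $H$ involve different rows of $V$, so they are uncorrelated. If $h_b(m)$ is the $m$-th row of $h_b$, then

$$\mathbb E|H_{mn}|^2\le2\sum_{b:\ m,n\in B_b}\lambda_{ib}^{-1}\|h_b(m)\|^2.$$

It follows that

$$\mathbb E\|\mathcal A^*h\|^2\le\frac2K\sum_b\sum_{m\in B_b}\frac{\|h_b(m)\|^2}{\lambda_{ib}}\sum_{n\in B_b}\sum_{j\in I_i}|\check\zeta_{m-n}(j-\min(m,n))|^2\le2\sum_b\frac{\omega_{ib}}{\lambda_{ib}}\|h_b\|^2.$$

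This is at most $2\|h\|^2$, which proves (16).

*Step 3: absorption.* Let $X$ be Hermitian with $QXQ\ge0$. Let $X^{(i)}$ be its part in $S_i$, and put $\alpha_b=\|\Pi_bX\|$. Then $\|X_b\|\le\alpha_b+t_b$. The tile $S_i$ meets only $I_i,\dots,I_{i+4}$, so (11) gives

$$\|X^{(i)}\|\lesssim\sum_{b=i}^{i+4}(\alpha_b+t_b).$$

Put $u_{ib}=\|\Pi_bZX^{(i)}\|$. By (16) and Cauchy–Schwarz with the weights $\lambda_{ib}$,

$$\sum_b\sum_iu_{ib}\lesssim\sqrt{\eta\Lambda}\sum_i\|X^{(i)}\|,\qquad \sum_b\Big(\sum_iu_{ib}\Big)^2\lesssim\eta\Lambda\sum_i\|X^{(i)}\|^2.$$

Now $\alpha_b\le\|\Pi_b(I-Z)X'\|+\sum_iu_{ib}$ and $\eta\Lambda=c_0$. With (15) we obtain, for $p=1,2$,

$$\|\alpha\|_{\ell^p}\le CM^{\frac1p-\frac12}\sqrt g\,\eta^{-1}\|TX\|+C\sqrt{c_0}\,\big(\|\alpha\|_{\ell^p}+\|t\|_{\ell^p}\big). \tag{17}$$

If $X\in\mathcal T$, then $t=0$. For small $c_0$, the case $p=2$ gives part 3.

If $X=\rho-\rho^\dagger$, then $t_b\ge0$ and $\sum_b\operatorname{tr}X_b=2\operatorname{tr}X=0$. Therefore

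$$\|t\|_{\ell^1}=-\sum_b\operatorname{tr}P_bX\le\sqrt r\,\|\alpha\|_{\ell^1}.$$

For small $c_0$ the last term of (17) with $p=1$ is again absorbed. Since $\|X_b\|_1\le\sqrt{2r}\,\alpha_b+t_b$ and $Mg\approx d$, part 2 follows. ∎

*Proof of parts 2 and 3 for weak coupling.* The blocks now have bounded size, so we obtain concentration by averaging over many of them.

Let $X$ be Hermitian with $QXQ\ge0$, extended by zero. Consider the sequence of matrices

$$F(j)=(X_{j+m,j+n})_{m,n=1}^{4K},\qquad j\in\mathbb Z.$$

We have $\sum_b\|X_b\|^2\le2\|F\|^2$. Both parts therefore follow once we prove $\|F\|\lessapprox\|TX\|$.

*Step 1: projections.* For $0\le j\le d-4K$, define $P(j)$ and $\Pi(j)$ on the $j$-th window as $P_b$ and $\Pi_b$ were defined on $B_b$. By unitary invariance $\mathbb EP(j)=\frac r{4K}I$. Since $\|\Pi(j)Y\|^2\le\|P(j)Y\|^2+\|YP(j)\|^2$, also $\mathbb E\Pi(j)\le\frac12I$.

For the fewer than $8K$ other windows that meet $[1,d]$, let both projections be the identity. On all windows meeting $[1,d]$, put

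$$P'(j)=P(j)-\tfrac r{4K}I,\qquad \Pi'(j)=\Pi(j)-\mathbb E\Pi(0).$$

For the remaining $j$, set all four operators to zero. Then $G(j)=F(j)-\Pi(j)F(j)$ is positive semidefinite, with trace

$$t(j)=(1-\tfrac r{4K})\operatorname{tr}F(j)-\operatorname{tr}P'(j)F(j). \tag{18}$$

Put $s=c_1/(g^2\Lambda)$ with $c_1$ small. Let $Z$ now be the Fourier projection, in the variable $j$, onto the union of the $O(g)$ arcs given by Lemma 3.1(3) for $|k|<4K$. Since $g\lessapprox1$ and $1/s\lessapprox1$,

$$\|(I-Z)F\|\lessapprox\|TX\|. \tag{19}$$

Let $\Phi$ be the average over $\lceil1/s\rceil$ consecutive values of $j$. The modulus of its multiplier is at least $1/2$ for $|\varphi|\le s$, and at most $\min(1,Cs/|\varphi|)$ everywhere.

*Step 2: concentration.* Fix one of the boundedly many matrix entries of $P'(j)$ or $\Pi'(j)$, and call it $p_j$. This sequence is bounded. Apart from $O(1)$ terms it is centred, and it is independent along each residue class modulo $4K$.

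For $A\in\{Z,\Phi\}$ we have $\|A\|_{\rm op}\le1$ and $\|Ae_j\|^2\lesssim gs$. Apply (8) to each residue class in

$$ApZ=\sum_jp_j(Ae_j)(Ze_j)^*.$$

These operators act between spaces of dimension at most $2d$, and both $B$ and $v$ are $O(gs)$. So with high probability

$$\|ApZ\|_{\rm op}\lesssim\sqrt{gs\Lambda}. \tag{20}$$

In particular, for small $c_1$,

$$\|Z\Pi\|_{\rm op}^2=\|Z\Pi Z\|_{\rm op}\le\tfrac12+C\sqrt{gs\Lambda}\le(4/5)^2. \tag{21}$$

*Step 3: the positive part.* We use a majorant argument in the manner of Wiener. Consider one of the arcs, with centre $\varphi_0$. Since $\|G(j)\|\le t(j)$,

$$\int_{\rm arc}\|\hat G\|^2\le4\big\|\Phi\big(e^{ij\varphi_0}G(j)\big)_j\big\|^2\le4\|\Phi t\|^2.$$

Thus $\|ZG\|\lesssim\sqrt g\,\|\Phi t\|$.

We estimate the two terms of (18). The sequence $\operatorname{tr}F$ is a sum of $4K$ shifts of the main diagonal of $X$, and $|m_0|\ge3/4$ for $|\varphi|\le1/(2g)$. Hence

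$$\|\Phi\operatorname{tr}F\|\lesssim\|TX\|+gs\|F\|.$$

Splitting $F=(I-Z)F+ZF$ and using (20), we get

$$\|\Phi\operatorname{tr}(P'F)\|\lesssim\|(I-Z)F\|+\sqrt{gs\Lambda}\,\|F\|.$$

Together with (19), this gives $\|ZG\|\le\Lambda^C\|TX\|+C\sqrt{c_1}\|F\|$. By (19) and (21), for small $c_1$,

$$\|F\|\le\|(I-Z)F\|+\|Z\Pi F\|+\|ZG\|\le\Lambda^{C'}\|TX\|+\tfrac9{10}\|F\|.$$

This proves $\|F\|\lessapprox\|TX\|$. ∎

### 4.3 Proofs of Theorems 3 and 4

The lower bounds use the time shifts $\rho_s=U_s\rho^\dagger U_s^*$, where $U_s=\operatorname{diag}(e^{isn})$. Consider the corner of a random state $\rho^\dagger$ with rows in the last third and columns in the first third of $[1,d]$. By the law of large numbers, it has Hilbert–Schmidt norm at least $c$ with high probability. On this event,

$$\|\rho_s-\rho^\dagger\|\gtrsim sd\quad(0\le s\le1/d),\qquad \big\|\tfrac12(\rho_{1/d}+\rho_{-1/d})-\rho^\dagger\big\|\gtrsim1. \tag{22}$$

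*Proof of Theorem 3.* 1) By (12) and Proposition 4.3,

$$L(\rho^\dagger)\lessapprox M^2\sqrt d\approx\sqrt d\,(d/g)^2.$$

For the converse, let $X=\frac12(\rho_{1/d}+\rho_{-1/d})-\rho^\dagger$. Its $k$-th diagonal is that of $\rho^\dagger$ multiplied by $\cos(k/d)-1$. For $|k|\ge12g\Lambda$, (5) gives $|m_k|\le2^{-|k|}\le d^{-8}$. Also $\|T\rho^\dagger\|^2\le\|T\rho^\dagger\|_\infty\lesssim\Lambda/d$. By (4),

$$\|TX\|\lesssim(g\Lambda/d)^2\|T\rho^\dagger\|+d^{-8}\lessapprox(g/d)^2d^{-1/2}.$$

Now (22) gives the lower bound.

2) Take $K=r$. Condition on all but one column of $V_i$. The component of the remaining column along a unit normal to their span is a complex Gaussian of variance $\sigma^2/(dr)$. Whatever its mean, its modulus is below $\sigma d^{-2}$ with probability at most $rd^{-3}$. There are at most $d$ such columns in total, and $\|V\|\le3$ with high probability. So $\kappa_b\lesssim d^2/\sigma$ for all $b$.

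For $|k|<4r$, apply Lemma 3.1(3) with $s=c/(gd)$. The exceptional set has measure at most $1/(2d)$. Since $|\hat x_k|^2\le d\|\hat x_k\|^2$, it carries at most half of $\|\hat x_k\|^2$. Hence $\|X_b\|\le d^C\|TX\|$ for every $X$, and (12) completes the proof. ∎

*Proof of Theorem 4.* *Upper bound.* Condition on a state that satisfies Proposition 4.3 and whose nonzero eigenvalues are at least $1/(2r)$. This event has high probability. Let $N\ge d^{17}$.

Let $\Pi X=X-QXQ$, and put $A=\Pi T^*T\Pi+I-\Pi$. With the basis of Lemma 4.2, $A^{-1}=\sum_\nu X^\nu\otimes X^\nu$ on $\mathcal T$. That lemma and Proposition 4.3 give

$$\sum_\nu\|X^\nu\|^2\lessapprox gM(M^2+d)\lessapprox d\,(d+d^2/g^2).$$

In particular $\|A^{-1}\|_{\rm op}\lessapprox d^3$. By (7),

$$\mathbb E\|A^{-1}\Pi W\|^2\le\frac{\|T\rho^\dagger\|_\infty}N\sum_\nu\|X^\nu\|^2\lessapprox\frac{d+d^2/g^2}N. \tag{23}$$

We construct an estimator whose leading error is $A^{-1}\Pi W$. Let $I-\tilde Q$ project onto the $r$ leading eigenvectors of $\widehat\rho$. Define $\tilde{\mathcal T}$, $\tilde\Pi$ and $\tilde A$ with $\tilde Q$ in place of $Q$. Let $\tilde\rho$ minimize the functional in (2) over the linear space $\tilde{\mathcal T}$.

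Apply Markov's inequality to (7), (23) and Lemma 3.3. With probability at least $0.9$, all three bounds hold for the random quantities themselves, up to constant factors. Theorem 3 and the spectral gap of $\rho^\dagger$ then give

$$\xi:=\|\tilde Q-Q\|_{\rm op}\lesssim\|\widehat\rho-\rho^\dagger\|\lessapprox d^3/\sqrt N.$$

Since $\|\tilde A-A\|_{\rm op}\le6\xi$, the operator $\tilde A$ is invertible, with

$$\|\tilde A^{-1}\|_{\rm op}\lessapprox d^3,\qquad \|\tilde A^{-1}\tilde\Pi-A^{-1}\Pi\|_{\rm op}\lessapprox d^6\xi.$$

The matrix $R=\tilde Q\rho^\dagger\tilde Q$ satisfies $\|R\|\le\xi^2$. The normal equations read

$$\tilde\rho-\rho^\dagger=\tilde A^{-1}\tilde\Pi(W+T^*TR)-R.$$

Consequently

$$\|\tilde\rho-\rho^\dagger-A^{-1}\Pi W\|\lessapprox d^6\xi\|W\|+d^3\xi^2\lessapprox d^9/N\le\sqrt{d/N}.$$

The matrix $\tilde\rho-\rho^\dagger$ has rank at most $3r$, so

$$\|\tilde\rho-\rho^\dagger\|_1^2\lessapprox(d+d^2/g^2)/N.$$

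Finally choose $N=\lceil\Lambda^C(d+d^2/g^2)/\varepsilon^2\rceil$. This is at least $d^{17}$, because $\varepsilon\le d^{-8}$.

*The lower bound $d^2/(g\varepsilon)^2$.* We have $\sqrt{T\rho_s}=\|a^*e^{-isl}U_s(\rho^\dagger)^{1/2}\|$. The triangle inequality and integration over $\theta$ give

$$\big\|\sqrt{T\rho_s}-\sqrt{T\rho^\dagger}\big\|^2\le\sum_{n,l}\rho^\dagger_{nn}\,|e^{is(n-l)}-1|^2J_{l-n}(2g)^2\le2g^2s^2.$$

Take $s=C\varepsilon/d$. For $\varepsilon\le c$, (22) gives $\|\rho_s-\rho^\dagger\|_1>2\varepsilon$ with high probability.

If $N\le c/(gs)^2$, the two laws of the data are within $1/10$ in total variation. The success probabilities of any estimator at $\rho^\dagger$ and at $\rho_s$ then sum to at most $1.1$. These two random states have the same distribution. So the average success probability is at most $0.55+o(1)<2/3$.

*The lower bound $d/\varepsilon^2$.* We use the standard symmetric subspace argument. Reveal to the estimator the norm of the first column of $V$ and all other columns. Then $\rho^\dagger$ equals $\lambda\psi\psi^*$ plus a known positive matrix. Here $\psi$ is uniform on the unit sphere, $\lambda$ is known, and $\lambda\ge1/(2r)$ with high probability.

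A successful estimate yields a unit vector $\hat\psi$ with $1-|\hat\psi^*\psi|^2\le(2r\varepsilon)^2$. For fixed $\hat\psi$, this set of $\psi$ has measure $(2r\varepsilon)^{2(d-1)}$.

A copy of $\rho^\dagger$ can be prepared from a copy of $\psi$. So $\hat\psi$ is the outcome of a measurement on $\psi^{\otimes N}$. On the symmetric subspace, the effects of this measurement have total trace $\binom{N+d-1}{d-1}$. The success probability is therefore at most

$$o(1)+\binom{N+d-1}{d-1}(2r\varepsilon)^{2(d-1)}\le o(1)+\Big(4er^2\varepsilon^2\big(1+\tfrac N{d-1}\big)\Big)^{d-1}.$$

This tends to zero if $\varepsilon\le c$ and $N\le cd/\varepsilon^2$. ∎

## 5 Conclusions

Three scales of the coupling govern free-electron tomography. A polynomial guarantee for all states requires $g\gtrsim d^2/\log d$. A variable drift lowers this threshold to $d/4$ and gives nearly optimal sample complexity. For typical states of fixed rank, positivity makes the original method polynomially stable for all $1\le g\le d$, and the quantum limit is reached, up to logarithms, at $g=\sqrt d$.

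The matching upper bound in Theorem 4 is proved only for $\varepsilon\le d^{-8}$. For larger $\varepsilon$ we have only the polynomial bound stated after Theorem 3, although we expect the same law to hold. We have not optimized the logarithms or the dependence on the rank. It also remains to determine $L(\rho^\dagger)$ for the particular, nonrandom states prepared in [15].
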